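\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Sharp laws of large numbers and fluctuation limits\\ for stochastic neural field equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when, how fast and for how long the master equation model of a neural field converges to the Wilson--Cowan equation. For square integrable weights we find the exact order of the mean square error and a necessary and sufficient condition for the law of large numbers, in $L^2$ and in weaker norms. This sharpens the main theorem of Buckwar and Riedler. We prove their conjecture that the model with bounded populations has the same limit, again under a necessary and sufficient condition. For constant input, convergence uniformly in time holds for all initial data if and only if the limit equation has a globally asymptotically stable equilibrium. The central limit theorems, so far known in $H^{-\alpha}$ for $\alpha>d$, are extended to the optimal range $\alpha>d/2$. Finally, we show that for smooth weights and sigmoidal gain the neural field Langevin equation has no solution.
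\end{abstract}

\section{Introduction}

The subject of this article is the passage from finite networks of randomly switching neurons to the Wilson--Cowan equation
\begin{equation}\label{wc}
\dot\nu(t,x)=-\nu(t,x)+f\Bigl(\int_D w(x,y)\nu(t,y)\dd y+I(t,x)\Bigr).
\end{equation}
Buckwar and Riedler \cite{BR} made this passage rigorous for a version of a master equation due to Bressloff \cite{Bressloff}. By their main theorem, the activity converges in $L^2(D)$, uniformly on compact time intervals, if the cells occupied by the neuron populations shrink and the size of the smallest population diverges. We address two questions.
\begin{enumerate}
\item[(A)] Exactly which sequences of networks converge to \eqref{wc}, what is the true size of the error, and when is the convergence uniform in time?
\item[(B)] In exactly which spaces do the fluctuations converge, and which of the stochastic equations proposed in \cite{BR} can describe them?
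\end{enumerate}

Limit theorems of this kind go back to Kurtz, see \cite{EK}, and in spatial settings to Kotelenez \cite{Kotelenez} and Blount \cite{Blount}. The proofs in \cite{BR} verify the hypotheses of the abstract theorems of \cite{RTW} and use spatial derivatives of $w$ and $I$. Besides the law of large numbers they give a martingale central limit theorem in $H^{-\alpha}$ for $\alpha>d$. Three problems are left open there: the range $\alpha\le d$, Bressloff's original model in which a population cannot exceed its size, and the well-posedness of the Langevin equation. The closest later work is by Riedler and Thieullen \cite{RT}. They obtain the limit of the global fluctuations for smooth $f$ and $w$, again for $\alpha>d$, when the discretisation error is negligible on the fluctuation scale. Lang and Stannat \cite{LS} work with different jump rates and take the two limits one after the other. For spatially extended Hawkes processes, a different microscopic model, see \cite{CDLO,CO}.

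Concerning (A), let the $k$th population have size $l_k$ and occupy a cell $D_k$. For positive $f$ we show that convergence in a Hilbert space $\cH$ holds if and only if $\sum_k\|\one_{D_k}\|_\cH^2/l_k\to0$. This sum is also the exact order of the stochastic part of the mean square error. For bounded populations the criterion is $\sum_k|D_k|/l_k\to0$, however weak the norm. The infinite-time law \cite[Thm.~2.2]{BR} is false as stated, and we replace it by an equivalence. Concerning (B), the central limit theorems hold precisely for $\alpha>d/2$, while the Langevin equation turns out to be unsolvable. We do not treat discontinuous gain functions, and our infinite-time result is restricted to constant input.

The models are recalled in Sections \ref{s:macro} and \ref{s:micro}. Section \ref{s:results} states the results, Section \ref{s:disc} discusses them, and Section \ref{s:proofs} contains all proofs.

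\medskip
\emph{Notations and conventions:} $D\subset\R^d$ is a bounded Lipschitz domain, and time is scaled so that the decay constant is one. Norms and inner products without subscript are those of $L^2=L^2(D)$, and $\|f\|_0=\sup|f|$. For $\alpha\ge0$, $H^{-\alpha}$ is the completion of $L^2$ under
\[
\|g\|_{-\alpha}^2=\int_{\R^d}(1+|\xi|^2)^{-\alpha}|\hat g(\xi)|^2\dd\xi ,
\]
where $g$ is extended by zero. Up to equivalence of norms this is the dual of $H^\alpha(D)$ used in \cite{BR}. We write $\|x\|_{\cH,T}=\sup_{t\le T}\|x_t\|_\cH$. Constants $c,C>0$, and those implicit in $\asymp$, do not depend on $n$. The arrow $\Rightarrow$ denotes convergence in law, for processes in the Skorokhod space over $[0,T]$.

\subsection{The macroscopic limit}\label{s:macro}

Throughout, $f:\R\to\R_+$ is bounded and Lipschitz with constant $L$, $w\in L^2(D\times D)$ and $I\in L^1_{\rm loc}(\R_+,L^2)$. Let $W$ be the Hilbert--Schmidt operator with kernel $w$, and put
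\[
F(g,t)=f(Wg+I(t)),\qquad \kappa=\max\{1,\|f\|_0\},\qquad \cB=\{g\in L^2:0\le g\le\kappa\}.
\]
Since $F$ is Lipschitz on $L^2$, equation \eqref{wc} has a unique solution $\nu$ for each initial value $\nu_0$. We take $\nu_0\in\cB$. Variation of constants then gives $\nu(t)\in\cB$ for all $t$.

\subsection{The two master equations}\label{s:micro}

Let $\Theta^k_t$ be the number of active neurons in a population of size $l_k\in\mathbb N$. In the \emph{unbounded model} of \cite{BR}, $\Theta^k$ decreases by one at rate $\Theta^k$ and increases by one at rate $l_kf_k$. Here $f_k$, specified below, depends on time and on the state of the network. In the \emph{bounded model} of \cite{Bressloff} the upward rate is $l_kf_k\one_{[\Theta^k<l_k]}$. For this model we always assume $f\le1$ and $\Theta_0^k\le l_k$.

Both chains can be built from independent Poisson random measures on $\R_+^3$ with intensity $\mathrm dt\dd z\,\e^{-s}\mathrm ds$, one for each population. A point $(t,z,s)$ with $z\le l_kf_k$, evaluated in the state just before $t$, activates a neuron for a duration $s$. In the bounded model the point is \emph{blocked} instead if $l_k$ neurons are already active. Initially active neurons have independent standard exponential durations. Martingales always refer to the filtration generated by $\Theta$.

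\section{Formulation of the limit theorems}\label{s:results}

We consider a sequence of models indexed by $n$ and suppress this index on individual populations.

\medskip
\textbf{The cells.} The populations occupy finitely many disjoint measurable sets $D_k\subset D$, with measures $v_k>0$ and indicators $\one_k$. Let $\delta_n$ be their maximal diameter, $v_+=\max v_k$ and $\ell_-=\min l_k$. We assume $\delta_n\to0$ and $|D\setminus\bigcup_kD_k|\to0$. Convexity is not required. The orthogonal projection $\Pi_n$ onto the span of the $\one_k$ then converges strongly to the identity.

\medskip
\textbf{The rates.} The activity is $\nu^n_t=\sum_k l_k^{-1}\Theta^k_t\one_k$. As in \cite{BR}, $f_k$ is the value on $D_k$ of $F_n(\nu^n_t,t)$, where
\[
F_n(g,t)=\one_{\bigcup_kD_k}\,f\bigl(\Pi_n(Wg+I(t))\bigr).
\]
We assume $\E\Theta_0^k\le\kappa l_k$, and we often omit the time argument of $F$ and $F_n$. Dynkin's formula gives
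\begin{equation}\label{dec}
\nu^n_t=\nu^n_0+\int_0^t\bigl(-\nu^n_s+F_n(\nu^n_s)-K^n_s\bigr)\dd s+M^n_t
\end{equation}
with a martingale $M^n$. In the unbounded model $K^n=0$, and in the bounded model $K^n=F_n(\nu^n)\one_{[\nu^n=1]}$. We denote by $\bar\nu^n$ the solution of the discretised equation $\dot y=-y+F_n(y)$, $y(0)=\nu_0^n$.

\medskip
\textbf{The norms.} A separable Hilbert space $\cH$ is \emph{admissible} if $L^2$ is continuously and densely embedded in $\cH$ and $\|Wg\|\le C\|g\|_\cH$ for all $g\in L^2$. The main examples are the completions $\cH_\alpha$ of $L^2$ under
\[
\|g\|_{\cH_\alpha}^2=\|g\|_{-\alpha}^2+\|Wg\|^2,\qquad\alpha\ge0 .
\]
We have $\cH_0=L^2$, and $\cH_\alpha=H^{-\alpha}$ if $w\in L^2(D,H^\alpha(D))$. For general $w$, convergence in $\cH_\alpha$ implies convergence in $H^{-\alpha}$. The two are equivalent on bounded subsets of $L^2$, because $W$ is compact.

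\medskip
\textbf{The error terms.} For $T>0$, noise and discretisation are measured by
\[
\sigma_n(\cH)^2=\sum_k\frac{\|\one_k\|_\cH^2}{l_k},\qquad r_n(\cH)=\|R^n\|_{\cH,T},\qquad R^n_t=\int_0^t\bigl(F_n(\nu(s))-F(\nu(s))\bigr)\dd s .
\]
Both quantities are deterministic, and $\sigma_n(L^2)^2=\sum_kv_k/l_k$. Lower bounds require that noise is present, which we express by
\begin{equation}\tag{N}\label{N}
\inf_{n,k}\ \E\int_0^Tf_k\dd t>0 .
\end{equation}
This holds if $\inf f>0$. It also holds if $f>0$ and $w,I$ are bounded, since the argument of $f$ then has uniformly bounded first moment.

\subsection{Laws of large numbers}

\begin{theorem}[Law of large numbers]\label{t:lln}
Consider the unbounded model, an admissible space $\cH$ and $T>0$.
\begin{enumerate}
\item[(i)] We have $r_n(\cH)\to0$ and
\begin{equation}\label{rate}
\E\|\nu^n-\nu\|_{\cH,T}^2\le C\bigl(\E\|\nu^n_0-\nu_0\|_\cH^2+\sigma_n(\cH)^2+r_n(\cH)^2\bigr).
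\end{equation}
Under \eqref{N} the reverse inequality holds with another constant.
\item[(ii)] Let $\nu_0^n\to\nu_0$ in $\cH$ in probability. If $\sigma_n(\cH)\to0$, then
\begin{equation}\label{lln}
\|\nu^n-\nu\|_{\cH,T}\to0\quad\text{in probability,}
\end{equation}
and also in $p$th mean if $\|\nu_0^n\|^p$ is uniformly integrable. Conversely, if $f>0$, then \eqref{lln} implies $\sigma_n(\cH)\to0$.
\end{enumerate}
\end{theorem}

In $L^2$ the condition $\ell_-\to\infty$ of \cite[Thm.~2.1]{BR} is thus replaced by the exact one: for each $m$, the populations with $l_k\le m$ must occupy a vanishing volume.

To make \eqref{rate} explicit, call the sequence of models \emph{regular} if the cells cover $D$ up to a null set, $v_k\ge c\delta_n^d$ and $l_k\le C\ell_-$. Put
\[
\omega_\alpha(v)=\begin{cases}v^{2\alpha/d}&\text{if }0\le\alpha<d/2,\\ v\log(2+1/v)&\text{if }\alpha=d/2,\\ v&\text{if }\alpha>d/2.\end{cases}
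\]

\begin{corollary}\label{c:sob}
Let $\alpha\ge0$.
\begin{enumerate}
\item[(i)] We have $\sigma_n(\cH_\alpha)^2\le C\omega_\alpha(v_+)/\ell_-$. For regular sequences $\sigma_n(\cH_\alpha)^2\asymp\omega_\alpha(\delta_n^d)/\ell_-$.
\item[(ii)] Let the sequence be regular, let $f'$ and $w$ be Lipschitz, and let $I(t,\cdot)$ be Lipschitz uniformly in $t\le T$. Then $r_n(\cH_\alpha)\le C\delta_n^{1+\min\{\alpha,1\}}$. This order is attained for suitable smooth data.
\end{enumerate}
\end{corollary}

Part (i) replaces the arbitrarily small loss in the exponent at $\alpha=d/2$ in \cite[Cor.~2.1]{BR} by the correct logarithm. Part (ii) improves on the bound $O(\delta_n)$ used there for every $\alpha>0$.

\subsubsection{Bounded populations}

The next theorem proves the law of large numbers conjectured in \cite[Sec.~3.2]{BR}.

\begin{theorem}[Bounded state space]\label{t:bdd}
Consider the bounded model, an admissible space $\cH$ and $T>0$.
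\begin{enumerate}
\item[(i)] We have $\E\|\nu^n-\bar\nu^n\|_{L^2,T}^2\le C\sum_kv_k/l_k$, and under \eqref{N} the two sides have the same order. Moreover, \eqref{rate} holds with $\sigma_n(L^2)$ in place of $\sigma_n(\cH)$.
\item[(ii)] Let $\nu_0^n\to\nu_0$ in $\cH$ in probability. If $\sum_kv_k/l_k\to0$, then \eqref{lln} holds, also in every $p$th mean. Conversely, if $f>0$, then \eqref{lln} implies $\sum_kv_k/l_k\to0$.
\end{enumerate}
\end{theorem}

The two models therefore differ in weak norms. For $\alpha>0$ the unbounded model converges in $\cH_\alpha$ even if all $l_k=1$, whereas for $f>0$ the bounded model then does not converge to $\nu$.

\subsubsection{Infinite-time convergence}

Let $I$ be constant in time and let $S_t$ be the semiflow of \eqref{wc} on $\cB$. Put $s_n=\sigma_n(\cH)$ in the unbounded model and $s_n=\sigma_n(L^2)$ in the bounded model. Further, put $\bar r_n=\sup_{g\in\cB}\|F_n(g)-F(g)\|_\cH$.

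\begin{theorem}[Infinite-time convergence]\label{t:inf}
Consider either model, let $\cH$ be admissible and let $s_n\to0$. Then $\bar r_n\to0$, and the following are equivalent.
\begin{enumerate}
\item[(i)] For every $\nu_0\in\cB$ and all initial states with $\E\|\nu_0^n-\nu_0\|_\cH\to0$,
\[
\lim_{n\to\infty}\ \sup_{t\ge0}\ \E\|\nu^n_t-\nu(t)\|_\cH=0 .
\]
\item[(ii)] There is an equilibrium $\nu^*\in\cB$ that attracts every point of $\cB$ and is Lyapunov stable relative to $\cB$, both in the norm of $L^2$.
\end{enumerate}
Suppose that (ii) holds, that $f\in C^1$, and that the spectrum of $g\mapsto f'(W\nu^*+I)\,Wg$ on $L^2$ lies in $\{\operatorname{Re}z<1\}$. Then
\begin{equation}\label{infrate}
\sup_{t\ge0}\E\|\nu^n_t-\nu(t)\|_\cH\le C\bigl(\E\|\nu_0^n-\nu_0\|_\cH+s_n+\bar r_n\bigr).
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Thm.~2.2]{BR} uniform convergence is asserted without any stability hypothesis. For a counterexample take $D=(0,1)^d$, $w\equiv1$, $I\equiv0$ and $f(z)=(1+\e^{4-8z})^{-1}$. There are three constant equilibria. Part (c) of the proof below shows that, whichever approximating initial states are chosen, uniform convergence holds for at most one of them. The argument in \cite{BR} applies Gronwall's lemma to an inequality $h(t)\le\epsilon+\lambda\int_0^t\e^{s-t}h(s)\dd s$, which gives a uniform bound only for $\lambda<1$.
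\end{remark}

\subsection{Central limit theorems}

We fix a scaling $\rho_n\to\infty$ and assume that
\begin{equation}\label{dens}
\theta_n:=\rho_n\sum_k\frac{v_k}{l_k}\one_k\quad\text{is uniformly bounded and converges in $L^1$ to some $\theta$.}
\end{equation}
Thus $\rho_n/\theta_n$ is the local density of neurons. The setting of \cite[Thm.~2.3]{BR} is a special case with $\rho_n=\ell_-/v_+$ and $\theta=1$.

Let $\cH$ be admissible and suppose that the embedding $L^2\hookrightarrow\cH$ is Hilbert--Schmidt. For $\cH_\alpha$ this means $\alpha>d/2$. Put $q=\nu+F(\nu)$. The stochastic integral of the multiplication operator $\sqrt{\theta q}$ against a cylindrical Wiener process on $L^2$ is then a continuous Gaussian martingale $Z$ in $\cH$. Its covariance form on $L^2$ is $\int_0^t\int_D\theta q\,\phi\psi\dd x\dd s$.

\begin{theorem}[Martingale central limit theorem]\label{t:mclt}
In this setting let $\nu_0^n\to\nu_0$ in $\cH$ in probability. In the bounded model assume also $\sum_kv_k/l_k\to0$. Then $Z^n:=\sqrt{\rho_n}\,M^n\Rightarrow Z$ in $\cH$. If $Z_T$ is not identically zero, then $\|Z^n_T\|_{-\alpha}\to\infty$ in probability for every $\alpha\le d/2$.
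\end{theorem}

No other scaling helps for $\alpha\le d/2$. If $c_nM^n$ converges in law in $H^{-\alpha}$, the last assertion forces $c_n=o(\sqrt{\rho_n})$, and then the limit is zero.

For the global fluctuations put $u=W\nu+I$. We assume that for almost every $(t,x)$ there is a number $a(t,x)$ such that
\begin{equation}\label{strict}
\frac{f(y)-f(z)}{y-z}\to a(t,x)\qquad\text{as }y,z\to u(t,x),\ y\ne z .
\end{equation}
This is automatic if $f\in C^1$. Given $X_0$ independent of $Z$, let $X$ be the $\cH$-valued solution of
\begin{equation}\label{ou}
X_t=X_0+\int_0^t\bigl(-X_s+a(s)WX_s\bigr)\dd s+Z_t .
\end{equation}
Finally, let $b_n=\int_0^T\int_DK^n\dd x\dd t$ be the blocked mass.

\begin{theorem}[Global fluctuations]\label{t:clt}
Assume \eqref{strict} and the hypotheses of Theorem \ref{t:mclt}.
\begin{enumerate}
\item[(i)] In the unbounded model $\sqrt{\rho_n}(\nu^n-\bar\nu^n)\Rightarrow X$ in $\cH$, with $X_0=0$. If $Z_T$ is not identically zero and $\alpha\le d/2$, then $\sqrt{\rho_n}\|\nu^n-\bar\nu^n\|_{H^{-\alpha},T}\to\infty$ in probability.
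\item[(ii)] In the unbounded model let $\sqrt{\rho_n}(\nu_0^n-\nu_0)\Rightarrow X_0$ in $\cH$. Then $\sqrt{\rho_n}(\nu^n-\nu)\Rightarrow X$ in $\cH$ if and only if $\sqrt{\rho_n}\,r_n(\cH)\to0$.
\item[(iii)] In the bounded model let $w$ be bounded and $\cH=\cH_\alpha$ with $\alpha>d/2$. Then $\sqrt{\rho_n}(\nu^n-\bar\nu^n)\Rightarrow X$, with $X_0=0$, if and only if $\sqrt{\rho_n}\,b_n\to0$ in probability.
\end{enumerate}
\end{theorem}

Part (i) places no condition on the population sizes beyond \eqref{dens}. The condition in (iii) has a sharp logarithmic threshold.

\begin{corollary}\label{c:log}
In the bounded model let $f_k\le\beta$ in all states, where $0<\beta<1$, and put $J=\beta-1-\log\beta$. Suppose that each $\Theta_0^k$ is at most $\beta l_k$, or is stochastically dominated by a Poisson variable of mean $\beta l_k$. Then
\[
\E b_n\le T\sum_kv_k\e^{-Jl_k}.
\]
Hence $\sqrt{\rho_n}\,b_n\to0$ in probability if $\ell_-\ge c\log\rho_n$ with $c>1/(2J)$. For each $0<c<1/(2J)$ there is such a sequence of models with $\ell_-\sim c\log\rho_n$ for which this fails.
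\end{corollary}

\subsection{The Langevin equation}

The linear noise approximation of \cite{BR} adds $\rho_n^{-1/2}Z$ to the integrated form of \eqref{wc}. It is well posed in $\cH$, since $F$ is Lipschitz there. The Langevin approximation of \cite{BR} lets the noise depend on the solution. Formally it reads
\[
\dot V=-V+F(V)+\epsilon\sqrt{V+F(V)}\;\xi
\]
with space-time white noise $\xi$. (The leak term is printed with the opposite sign in \cite{BR}. This does not affect our argument.)

For smooth $w$, a \emph{local solution} consists of a stopping time $\zeta$ and a continuous adapted process $V$ in some $H^{-\alpha}$, with $V_0=\nu_0$, such that for every $\phi\in C^\infty(\overline D)$
\begin{equation}\label{mp}
\langle V_{t\wedge\zeta}-V_0,\phi\rangle-\int_0^{t\wedge\zeta}\langle-V_s+F(V_s),\phi\rangle\dd s
\end{equation}
is a local martingale with quadratic variation $\epsilon^2\int_0^{t\wedge\zeta}\langle V_s+F(V_s),\phi^2\rangle\dd s$. Every weak or strong solution of the equation in \cite{BR} has this property.

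\begin{theorem}[Non-existence]\label{t:lang}
Let $w\in C^\infty(\overline D\times\overline D)$ be non-zero, $I\in C^1(\R_+\times\overline D)$, and $f\in C^2$ with $f>0$ and $f'>0$. Then for every $\epsilon>0$ and $\nu_0\in\cB$, every local solution has $\zeta=0$ almost surely.
\end{theorem}

\section{Discussion and extensions}\label{s:disc}

\subsection{The choice of centring}

For regular sequences the natural scaling is $\rho_n\asymp\ell_-\delta_n^{-d}$. With only the bound $r_n=O(\delta_n)$, centring at $\nu$ would need $\ell_-\delta_n^{2-d}\to0$, which is impossible for $d\ge2$. Under the hypotheses of Corollary \ref{c:sob}(ii), with $\alpha\ge1$ and $\alpha>d/2$, the condition of Theorem \ref{t:clt}(ii) holds as soon as
\[
\ell_-\,\delta_n^{4-d}\to0 .
\]
This allows growing populations in all physical dimensions $d\le3$. The example in Section \ref{p:sob} shows that the condition cannot be weakened in general. Outside this regime one should centre at $\bar\nu^n$.

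\subsection{Related arguments and remaining questions}

The decomposition \eqref{dec}, followed by Gronwall's lemma, is Kurtz's method. In Theorem \ref{t:bdd} the discontinuous rate is handled through the sign of the blocking term, as in Tanaka's treatment of reflection in convex sets \cite{Tanaka}. Corollary \ref{c:sob}(ii) uses a duality argument familiar from finite elements. Restarting a finite-time estimate, as in the sufficiency part of Theorem \ref{t:inf}, is a standard device for finite-dimensional mean field models, see \cite{BLB}. For uniform-in-time rates in that setting see \cite{CH}. Theorem \ref{t:lang} is analogous to the non-existence results for the Dean--Kawasaki equation \cite{KLR,DK}, which concern conservative noise.

For the bounded model, Theorems \ref{t:bdd} and \ref{t:clt} say exactly when blocking is negligible. We have not identified the limit, or the fluctuations, in the regimes where it is not.

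\section{Proofs of the main results}\label{s:proofs}

We begin with three estimates. Let $j:L^2\to\cH$ be the embedding. Since $j$ is injective, $j^*\cH$ is dense in $L^2$. By admissibility, $F$ and $F_n$ extend to Lipschitz maps $\cH\to L^2$, uniformly in $n$ and $t$. First,
\begin{equation}\label{cons}
\|F_n(g,t)-F(g,t)\|\le L\|(1-\Pi_n)(Wg+I(t))\|+\|f\|_0\,\bigl|D\setminus\textstyle\bigcup_kD_k\bigr|^{1/2}.
\end{equation}
As $F_n$ and $F$ are bounded, dominated convergence gives $\int_0^T\|F_n(\nu)-F(\nu)\|\dd t\to0$, and so $r_n\to0$. As $W\cB$ is compact, we also get $\bar r_n\to0$. Moreover, \eqref{lln} implies
\begin{equation}\label{Fconv}
\E\int_0^T\|F_n(\nu^n_t)-F(\nu(t))\|\dd t\to0 .
\end{equation}

Secondly, $M^n=\sum_kM^k\one_k$, where the $M^k$ are orthogonal martingales with jumps $\pm1/l_k$ and
\[
\langle M^k\rangle_t=l_k^{-1}\int_0^tq_k\dd s .
\]
Here $q_k$ is the value on $D_k$ of $q^n=\nu^n+F_n(\nu^n)-K^n$. In both models $q_k\ge f_k$, because $K^n\ne0$ only where $\nu^n=1\ge f_k$. Taking expectations in \eqref{dec} gives $\E\nu^n_t\le\kappa$ pointwise, hence $\E q_k\le2\kappa$. Therefore
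\begin{equation}\label{iso}
\E\|M^n_t\|_\cH^2=\sum_k\frac{\|\one_k\|_\cH^2}{l_k}\,\E\int_0^tq_k\dd s\le2\kappa t\,\sigma_n(\cH)^2 .
\end{equation}
Under \eqref{N} the left side at $t=T$ is at least $c\,\sigma_n(\cH)^2$.

Thirdly, suppose that $x_t=U_t+\int_0^t(-x_s+F_n(x_s))\dd s$, and that $x'$ solves the same equation with $U'$ in place of $U$. Gronwall's lemma and the triangle inequality give
\begin{equation}\label{gron}
c\,\|U-U'\|_{\cH,T}\le\|x-x'\|_{\cH,T}\le C\,\|U-U'\|_{\cH,T}.
\end{equation}
The paths $\nu^n$, $\bar\nu^n$ and $\nu$ correspond to $U=\nu_0^n+M^n-\int_0^\cdot K^n\dd s$, to $U=\nu_0^n$ and to $U=\nu_0-R^n$, respectively.

\subsection{Proof of Theorem \ref{t:lln} (Law of large numbers)}

(a) By \eqref{gron} we have, pathwise,
\begin{equation}\label{equiv}
\|\nu^n-\nu\|_{\cH,T}\asymp\|U\|_{\cH,T},\qquad U=\nu_0^n-\nu_0+M^n+R^n .
\end{equation}
Doob's inequality and \eqref{iso} yield \eqref{rate}. For the reverse inequality note that $U_0=\nu_0^n-\nu_0$. Since $M^n$ is centred and $R^n$ is deterministic, for $t\le T$ we also have
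\[
\E\|M^n_t\|_\cH^2+\|R^n_t\|_\cH^2=\E\|U_t-U_0\|_\cH^2\le4\,\E\|U\|_{\cH,T}^2 .
\]
Together with the lower bound after \eqref{iso}, this proves (i).

\medskip
(b) If $\sigma_n(\cH)\to0$, then \eqref{lln} follows from \eqref{equiv}. For $t\le T$ we have $0\le\nu^n_t\le\nu_0^n+\sum_kl_k^{-1}N_k\one_k$, where $N_k$ is Poisson with mean $\|f\|_0l_kT$. Each moment of $N_k/l_k$ is bounded uniformly in $k$ and $n$. By Jensen's inequality the same is true for the $L^2$ norm of the sum. Uniform integrability now gives convergence in $p$th mean.

\medskip
(c) Assume \eqref{lln} and $f>0$. By \eqref{equiv}, $\|M^n\|_{\cH,T}\to0$ in probability. Let $A^n_t=\sum_k\|\one_k\|_\cH^2\langle M^k\rangle_t$, and let $\tau$ be the first time at which $\|M^n\|_\cH>\eta$. The jumps of $M^n$ have norm at most $\|j\|v_+^{1/2}\to0$. Hence
\[
\E A^n_{T\wedge\tau}=\E\|M^n_{T\wedge\tau}\|_\cH^2\le(\eta+o(1))^2,\qquad\Prob[\tau\le T]\to0 .
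\]
As $\eta>0$ is arbitrary, $A^n_T\to0$ in probability.

Put $h_n=\sum_k\|\one_k\|_\cH^2(l_kv_k)^{-1}\one_k$, so that $0\le h_n\le\|j\|^2$ and $\int_Dh_n=\sigma_n(\cH)^2$. Put also $G=\int_0^TF(\nu(t))\dd t$. Since $A^n_T\ge\int_0^T(h_n,F_n(\nu^n_t))\dd t$, \eqref{Fconv} gives $(h_n,G)\to0$. As $G>0$ almost everywhere and $h_n$ is bounded, $\int_Dh_n\to0$. \qed

\subsection{Proof of Corollary \ref{c:sob} (Rates in the Sobolev scale)}\label{p:sob}

(a) We have $|\hat\one_k|\le v_k$ and $\int|\hat\one_k|^2=(2\pi)^dv_k$. Splitting the frequency integral at $|\xi|=v_k^{-1/d}$ gives $\|\one_k\|_{-\alpha}^2\le Cv_k\omega_\alpha(v_k)$. The functions $\one_k/\sqrt{v_k}$ are orthonormal, so
\[
\sum_k\|W\one_k\|^2/l_k\le\|W\|_{\HS}^2\,v_+/\ell_- .
\]
Since $\omega_\alpha$ is non-decreasing and $v_+\le C\omega_\alpha(v_+)$, the upper bound follows. For $|\xi|\le1/\delta_n$ we have $|\hat\one_k(\xi)|\ge v_k\cos1$. For regular sequences this gives $\|\one_k\|_{-\alpha}^2\ge cv_k\omega_\alpha(\delta_n^d)$, and hence the lower bound.

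\medskip
(b) Write $\delta=\delta_n$ and $s=\min\{\alpha,1\}$. For $\phi\in H^\alpha(\R^d)$, regularity of the sequence gives
\[
\|\phi-\Pi_n\phi\|^2\le\sum_k\frac1{v_k}\int_{D_k}\!\int_{D_k}|\phi(x)-\phi(y)|^2\dd x\dd y
\le\frac C{\delta^d}\int_{|h|\le\delta}\|\phi(\cdot+h)-\phi\|_{L^2(\R^d)}^2\dd h\le C\delta^{2s}\|\phi\|_{H^\alpha}^2 .
\]
The function $u=W\nu+I$ is Lipschitz in $x$, uniformly in $t\le T$. Thus $\Delta=f(\Pi_nu)-f(u)$ satisfies $|\Delta|\le C\delta$. Also $|\Pi_n\Delta|\le C\delta^2$, because the linear term in the Taylor expansion about $\Pi_nu$ has mean zero on each cell. The identity
\[
(\Delta,\phi)=(\Pi_n\Delta,\phi)+(\Delta,\phi-\Pi_n\phi)
\]
now gives $\|\Delta\|_{-\alpha}\le C\delta^{1+s}$. Taking $\phi=w(x,\cdot)$ gives $|W\Delta|\le C\delta^2$. Integration in time proves the bound on $r_n$.

\medskip
(c) Divide $(0,1)^d$ into cubes of side $h$. Take $w=0$, $I(t,x)=x_1$ and a smooth $f$ with $f',f''>0$ on $[0,1]$. Taylor expansion gives $(\Delta,1)\le-ch^2$. For $\phi=\sin(2\pi x_1/h)$ it gives $(\Delta,\phi)\ge ch$ when $h$ is small, while $\|\phi\|_{H^\alpha(D)}\le Ch^{-\alpha}$ for $\alpha\le1$. Hence $r_n=T\|\Delta\|_{\cH_\alpha}\ge ch^{1+s}$. \qed

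\subsection{Proof of Theorem \ref{t:bdd} (Bounded state space)}

(a) Put $y=\nu^n-\bar\nu^n$, so that $y_0=0$. Since $f\le1$, we have $\bar\nu^n\le1$. The function $K^n$ is non-negative and vanishes unless $\nu^n=1$. Hence $(y_t,K^n_t)\ge0$, and It\^o's formula gives
\[
\|y_t\|^2\le C\int_0^t\|y_s\|^2\dd s+2\int_0^t(y_{s-},\mathrm dM^n_s)+[M^n]_t,\qquad[M^n]_t=\sum_{s\le t}\|M^n_s-M^n_{s-}\|^2 .
\]
By the Burkholder--Davis--Gundy and Young inequalities, the expected supremum of the middle term on $[0,t]$ is at most $\frac12\E\|y\|_{L^2,t}^2+C\,\E[M^n]_T$. Also $\E[M^n]_T\le2T\sigma_n(L^2)^2$. Gronwall's lemma proves the upper bound in (i).

By \eqref{gron}, $\|\bar\nu^n-\nu\|_{\cH,T}\le C(\|\nu_0^n-\nu_0\|_\cH+r_n)$. This gives the analogue of \eqref{rate} and the sufficiency in (ii). All moments converge because $0\le\nu^n\le1$.

\medskip
(b) By \eqref{gron} in $L^2$,
\begin{equation}\label{MK}
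\Bigl\|M^n_T-\int_0^TK^n_s\dd s\Bigr\|\le C\|y\|_{L^2,T}.
\end{equation}
Since $K^n\ge0$, the negative part of $M^n_T$ satisfies $\|(M^n_T)^-\|\le C\|y\|_{L^2,T}$. Under \eqref{N} we have $\E(M^k_T)^2\ge c/l_k$. Burkholder's inequality gives $\E(M^k_T)^4\le C/l_k^2$, because $\langle M^k\rangle_T\le2T/l_k$ and the jumps have size $1/l_k$. By H\"older's inequality $\E|M^k_T|\ge cl_k^{-1/2}$. As $M^k_T$ is centred,
\[
\E\bigl((M^k_T)^-\bigr)^2\ge\tfrac14\bigl(\E|M^k_T|\bigr)^2\ge c/l_k .
\]
Summing with weights $v_k$ proves the lower bound in (i). For later use we note that \eqref{MK}, \eqref{iso} and (a) give
\begin{equation}\label{Ksmall}
\E\Bigl\|\int_0^TK^n_s\dd s\Bigr\|\le C\sigma_n(L^2).
\end{equation}

\medskip
(c) Assume \eqref{lln} and $f>0$. Since $|\nu^n-\nu|\le1$ and $j^*\cH$ is dense in $L^2$, we have $\E\sup_{t\le T}|(\nu^n_t-\nu(t),1)|\to0$. Moreover $\E(M^n_T,1)^2\le2T\sum_kv_k^2\to0$. Subtract the integrated form of \eqref{wc} from \eqref{dec}, integrate over $D$ and use \eqref{Fconv}. This yields $\E b_n\to0$.

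Fix $m$ and a cell with $l_k\le m$. Let $g_k(t)$ be the average of $F(\nu(t))$ over $D_k$, and let $K_k$ be the value of $K^n$ on $D_k$. In the construction of Section \ref{s:micro}, consider the points $(t,z,s)$ with
\[
t\le T,\qquad z\le l_kg_k(t),\qquad s>T .
\]
Their number is Poisson with mean at least $\e^{-T}\int_0^Tg_k\dd t$. If there are more than $m$ of them, they cannot all activate a neuron, since all these neurons would still be active at time $T$. So one of them is blocked or has $z>l_kf_k$.

The expected number of blocked points up to time $T$ is $l_k\E\int_0^TK_k\dd t$. The expected number of points with $l_kf_k<z\le l_kg_k$ is at most $l_k\E\int_0^T|f_k-g_k|\dd t$. Let $p_m(\lambda)$ be the probability that a Poisson variable of mean $\lambda$ exceeds $m$. We have shown that
\[
p_m\Bigl(\e^{-T}\int_0^Tg_k\dd t\Bigr)\le m\,\E\int_0^T\bigl(K_k+|f_k-g_k|\bigr)\dd t .
\]
Sum with weights $v_k$ and let $E_n=\bigcup_{l_k\le m}D_k$. By $\E b_n\to0$ and \eqref{Fconv} we obtain $\int_{E_n}p_m(\e^{-T}\Pi_nG)\dd x\to0$, where again $G=\int_0^TF(\nu(t))\dd t$. The integrand converges in $L^1$ to the strictly positive function $p_m(\e^{-T}G)$. Therefore $|E_n|\to0$. Finally, $\sum_kv_k/l_k\le|E_n|+|D|/m$ and $m$ is arbitrary. \qed

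\subsection{Proof of Theorem \ref{t:inf} (Infinite-time convergence)}

Put $\eta_n=\E\|\nu_0^n-\nu_0\|_\cH+s_n+\bar r_n$.

\medskip
(a) We claim that for each $s\ge0$ there is a random element $g_s\in\cB$ such that
\begin{equation}\label{restart}
\E\|\nu^n_s-g_s\|_\cH\le C\eta_n,\qquad\E\sup_{t\le T}\|\nu^n_{s+t}-S_tg_s\|_\cH\le C_T\eta_n ,
\end{equation}
with constants independent of $s$. In the bounded model take $g_s=\nu^n_s$. In the unbounded model take
\[
g_s=\e^{-s}\nu_0+\int_0^s\e^{r-s}F_n(\nu^n_r)\dd r .
\]
Then $\nu^n_s-g_s=\e^{-s}(\nu_0^n-\nu_0)+\int_0^s\e^{r-s}\dd M^n_r$, and the integral has second moment at most $\kappa s_n^2$ in $\cH$. This proves the first bound.

Since $\E\nu^n_s\le\kappa$, our finite-time estimates apply to the chain restarted at time $s$. In mean, it stays within $C_Ts_n$ of the discretised solution started at $\nu^n_s$. By \eqref{gron}, that solution stays within $C_T(\|\nu^n_s-g_s\|_\cH+\bar r_n)$ of $S_tg_s$. This proves the second bound.

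\medskip
(b) Assume (ii). We first show that
\begin{equation}\label{unif}
\sup_{g\in\cB}\|S_tg-\nu^*\|\to0\qquad\text{as }t\to\infty .
\end{equation}
Otherwise there are $g_i\in\cB$ and $t_i\to\infty$ with $\|S_{t_i}g_i-\nu^*\|\ge\epsilon$. We may assume that $g_i\to g\in\cB$ weakly, so that $Wg_i\to Wg$ in norm. The function $z_i=S_tg_i-\e^{-t}g_i$ solves
\[
\dot z=-z+f(Wz+\e^{-t}Wg_i+I),\qquad z(0)=0 .
\]
It therefore converges in $L^2$ to $S_tg-\e^{-t}g$ for each fixed $t$. Hence
\[
\limsup_i\|S_tg_i-\nu^*\|\le\|S_tg-\nu^*\|+\e^{-t}\kappa|D|^{1/2}.
\]
The right side is arbitrarily small for large $t$. Stability then contradicts the choice of $t_i$, which proves \eqref{unif}.

For $t\ge T$, apply \eqref{restart} with $s=t-T$ and use $\nu(t)=S_T\nu(s)$. This gives
\[
\E\|\nu^n_t-\nu(t)\|_\cH\le C_T\eta_n+2\|j\|\sup_{g\in\cB}\|S_Tg-\nu^*\| .
\]
For $t\le T$ the error is at most $C_T\eta_n$. Letting $n\to\infty$ and then $T\to\infty$ proves (i).

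\medskip
(c) Assume (i). Every $g\in\cB$ can be approximated by initial states. Indeed, round the numbers $l_k\Pi_ng|_{D_k}$ independently and without bias to a neighbouring integer. Then $\E\|\nu_0^n-\Pi_ng\|_\cH^2\le\sigma_n(\cH)^2\to0$.

For fixed $n$, the state $0$ is accessible from every state, and $\sum_k\Theta^k$ has drift at most $-1$ outside a finite set. Hence the law of $\nu^n_t$ converges in total variation, as $t\to\infty$, to a law $\pi_n$ that does not depend on the initial state.

Let $g,g'\in\cB$ and $\epsilon>0$. Choose $n$ such that the supremum in (i) is below $\epsilon$ for both initial values. By Markov's inequality, for all large $t,t'$ the balls in $\cH$ of radius $4\epsilon$ about $S_tg$ and $S_{t'}g'$ both have $\pi_n$-measure greater than $1/2$. They therefore intersect, and
\[
\limsup_{t,t'\to\infty}\|S_tg-S_{t'}g'\|_\cH\le8\epsilon .
\]
So all orbits converge in $\cH$ to the same point $\nu^*$. Then $F(S_tg)\to F(\nu^*)$ in $L^2$. Variation of constants shows that $S_tg\to F(\nu^*)$ in $L^2$, and thus $\nu^*=F(\nu^*)\in\cB$.

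Suppose that $\nu^*$ is not stable. Variation of constants also gives
\[
\|S_tg-\nu^*\|\le\|g-\nu^*\|+C\sup_{s\le t}\|S_sg-\nu^*\|_\cH .
\]
Hence there are $g_i\in\cB$ with $g_i\to\nu^*$ in $L^2$, and times $t_i$, such that $\|S_{t_i}g_i-\nu^*\|_\cH\ge\epsilon$ for some $\epsilon>0$. By the finite-time estimates we can choose $n_1<n_2<\cdots$ such that the $n_i$th model, started from the rounding of $g_i$, satisfies $\E\sup_{t\le t_i}\|\nu^{n_i}_t-S_tg_i\|_\cH\le1/i$. Start all other models from the rounding of $\nu^*$. These initial states converge to $\nu^*$ and violate (i). This proves (ii).

\medskip
(d) It remains to prove \eqref{infrate}. Put $a^*=f'(W\nu^*+I)$. The spectral hypothesis gives $\|\e^{t(a^*W-1)}\|\le C\e^{-\gamma t}$ on $L^2$ for some $\gamma\in(0,1)$. For $g,g'\in\cB$, the function $z_t=S_tg-S_tg'-\e^{-t}(g-g')$ solves
\[
\dot z=-z+a_tWz+\e^{-t}a_tW(g-g'),\qquad z_0=0 ,
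\]
where $a_t=\int_0^1f'\bigl(I+W(\lambda S_tg+(1-\lambda)S_tg')\bigr)\dd\lambda$. By \eqref{unif}, $a_t\to a^*$ boundedly in measure, uniformly in $g$ and $g'$. Hence $\|(a_t-a^*)W\|_{\HS}\le\epsilon_t$ for a bounded function $\epsilon_t\to0$ independent of $g,g'$. Duhamel's formula and Gronwall's lemma give
\[
\|z_t\|\le C\exp\Bigl(-\gamma t+C\int_0^t\epsilon_s\dd s\Bigr)\|g-g'\|_\cH .
\]
So for some $T$ we have $\|S_Tg-S_Tg'\|_\cH\le\frac12\|g-g'\|_\cH$ on $\cB$. By \eqref{restart}, the error $h(t)=\E\|\nu^n_t-\nu(t)\|_\cH$ then satisfies $h(s+T)\le\frac12h(s)+C\eta_n$ for all $s\ge0$. Since $h\le C\eta_n$ on $[0,T]$, \eqref{infrate} follows. \qed

\subsection{Proof of Theorem \ref{t:mclt} (Martingale central limit theorem)}

We use the following case of \cite[Thm.~7.1.4]{EK}. Consider square integrable martingales in $\R^m$ that start at zero and whose jumps are bounded by constants tending to zero. Suppose that their predictable covariations are continuous and converge in probability, at each time, to a continuous deterministic function. Then the martingales converge in law to the centred Gaussian process with independent increments and that covariance.

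\medskip
(a) We have $\sigma_n(\cH)^2\le\|\theta_n\|_\infty\|j\|_{\HS}^2/\rho_n\to0$, so \eqref{lln} holds in both models. For $\phi\in L^2$, the jumps of $(Z^n,\phi)$ are at most $\|\theta_n\|_\infty^{1/2}\max_k\|\phi\one_k\|\to0$, and
\[
\bigl\langle(Z^n,\phi)\bigr\rangle_t=\int_0^t\!\int_D\theta_n(\Pi_n\phi)^2q^n\dd x\dd s .
\]
By \eqref{lln}, \eqref{Fconv} and \eqref{Ksmall}, $\int_0^t(q^n-q,\psi)\dd s\to0$ in probability for each $\psi\in j^*\cH$. Such $\psi$ are dense in $L^1$. Since $\E q^n\le2\kappa$ and $q\le2\kappa$ pointwise, the convergence extends to all $\psi\in L^1$, and to sequences $\psi_n\to\psi$ in $L^1$. As $\theta_n(\Pi_n\phi)^2\to\theta\phi^2$ in $L^1$, the bracket converges in probability to $\int_0^t\int_D\theta q\phi^2$. By polarisation and the quoted theorem, $((Z^n,\phi_i))_{i\le m}$ converges in law to the required Gaussian process for any $\phi_1,\dots,\phi_m\in L^2$.

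\medskip
(b) Let $Q_m$ be finite rank orthogonal projections in $\cH$ increasing to the identity. Doob's inequality and the computation in \eqref{iso} give
\[
\E\|(1-Q_m)Z^n\|_{\cH,T}^2\le8\kappa T\,\|\theta_n\|_\infty\,\|(1-Q_m)j\|_{\HS}^2 .
\]
This tends to zero as $m\to\infty$, uniformly in $n$, and the same bound holds for $Z$. Together with (a), this gives $Z^n\Rightarrow Z$.

The argument remains valid after conditioning on events that depend only on $\nu_0^n$ and have probabilities bounded below. Conditioning on continuity sets therefore shows the following. If $X_0^n$ is a function of $\nu_0^n$ and $X_0^n\Rightarrow X_0$, then $(X_0^n,Z^n)\Rightarrow(X_0,Z)$ with independent components.

\medskip
(c) Let $\alpha\le d/2$ and $\Gamma=\theta\int_0^Tq\dd t$. This function is bounded, non-negative and not identically zero. Let $j_\alpha:L^2\to H^{-\alpha}$ be the embedding, $(e_i)$ an orthonormal basis of $H^{-\alpha}$, and $\phi_i=j_\alpha^*e_i$. Then $\|Z^n_T\|_{-\alpha}^2\ge\sum_{i\le m}(Z^n_T,\phi_i)^2$. By (a), this sum converges in law to $|\xi_m|^2$, where $\xi_m$ is a centred Gaussian vector. Its covariance matrix has operator norm at most $\|\Gamma\|_\infty\|j_\alpha\|^2$. Its trace $t_m$ increases to
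\[
\|j_\alpha\sqrt\Gamma\|_{\HS}^2=\int_D\Gamma\dd x\int_{\R^d}(1+|\xi|^2)^{-\alpha}\dd\xi=\infty ,
\]
where the first equality is Parseval's identity. Thus $|\xi_m|^2$ has mean $t_m\to\infty$ and variance at most $Ct_m$, so it tends to infinity in probability. The claim follows. \qed

\subsection{Proof of Theorem \ref{t:clt} (Global fluctuations)}

(a) Let $y^n$ be $\bar\nu^n$ or $\nu$, and put $X^n=\sqrt{\rho_n}(\nu^n-y^n)$. Let $a_n$ be the difference quotient of $f$ between $\Pi_n(W\nu^n+I)$ and $\Pi_n(Wy^n+I)$, with $a_n=a$ where these coincide. Then $|a_n|\le L$ and
\begin{equation}\label{lin}
X^n_t=U^n_t+\int_0^t\bigl(-X^n_s+a_n(s)\Pi_nWX^n_s\bigr)\dd s .
\end{equation}
In the cases (i), (ii) and (iii), respectively,
\[
U^n=Z^n,\qquad U^n=X_0^n+Z^n+\sqrt{\rho_n}\,R^n,\qquad U^n=Z^n-\sqrt{\rho_n}\int_0^\cdot K^n_s\dd s .
\]
Both arguments of the difference quotient converge to $u$ in measure with respect to $\Prob\otimes\mathrm dt\otimes\mathrm dx$. By \eqref{strict}, $a_n\to a$ in measure. For every compact $\mathcal K\subset L^2$ it follows that
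\begin{equation}\label{cpt}
\E\int_0^T\sup_{g\in\mathcal K}\|(a_n\Pi_n-a)g\|\dd t\to0 .
\end{equation}
Indeed, for a single $g$ this is dominated convergence. The general case follows by a finite net, since the operators have norm at most $2L$.

Let $\Phi(U)$ be the solution of $x_t=U_t+\int_0^t(-x+aWx)\dd s$. The map $\Phi$ is a linear homeomorphism for $\|\cdot\|_{\cH,T}$ and preserves continuity of paths. We claim that, for a continuous process $U$,
\begin{equation}\label{iff}
U^n\Rightarrow U\quad\text{if and only if}\quad X^n\Rightarrow\Phi(U).
\end{equation}
By Gronwall's lemma and by \eqref{lin},
\[
\|X^n-\Phi(U^n)\|_{\cH,T}\le C\int_0^T\|(a_n\Pi_n-a)W\Phi(U^n)\|\dd t,\qquad
\Phi^{-1}(X^n)-U^n=\int_0^\cdot(a_n\Pi_n-a)WX^n\dd s .
\]
Processes that converge in law stay, with probability close to one, in a fixed compact subset of $\cH$. The operator $W$ maps this set to a compact subset of $L^2$. So \eqref{cpt} shows that the first expression vanishes in probability if $U^n\Rightarrow U$, and that the second does so if $X^n\Rightarrow\Phi(U)$. This proves \eqref{iff}.

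\medskip
(b) The convergence in (i) follows from \eqref{iff} and Theorem \ref{t:mclt}. By \eqref{lin},
\[
\|Z^n_T\|_{-\alpha}\le(1+T)\|X^n\|_{H^{-\alpha},T}+C\|X^n\|_{\cH,T}.
\]
The last term is bounded in probability, so the divergence for $\alpha\le d/2$ also follows from Theorem \ref{t:mclt}.

In case (ii) we know that $X_0^n+Z^n\Rightarrow U:=X_0+Z$. By \eqref{iff}, the condition $\sqrt{\rho_n}\,r_n\to0$ is sufficient. Conversely, suppose that $U^n\Rightarrow U$. The deterministic paths $\sqrt{\rho_n}R^n$ are differences of two sequences with continuous limits in law. They are therefore relatively compact in $C([0,T],\cH)$. For any limit point $R$, the processes $U+R$ and $U$ have the same law. Then $U+mR$ has this law for every $m\in\mathbb N$, which forces $R=0$.

In case (iii) we have $\|g\|_{\cH_\alpha}\le C\|g\|_{L^1}$, since $w$ is bounded and $\alpha>d/2$. So $\|U^n-Z^n\|_{\cH,T}\le C\sqrt{\rho_n}\,b_n$, and the condition is sufficient. Conversely, suppose that $U^n\Rightarrow Z$. The functional $g\mapsto(g,1)$ is continuous on $\cH_\alpha$. Hence $\xi_n=(Z^n_T,1)$ and $\xi_n-\sqrt{\rho_n}\,b_n$ have the same limit law, and
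\[
\E\bigl[\arctan\xi_n-\arctan(\xi_n-\sqrt{\rho_n}\,b_n)\bigr]\to0 .
\]
Since $b_n\ge0$ and $(\xi_n)$ is tight, $\sqrt{\rho_n}\,b_n\to0$ in probability. \qed

\subsection{Proof of Corollary \ref{c:log} (The logarithmic threshold)}

(a) Accept every Poisson point with $z\le\beta l_k$. This shows that $\Theta^k_t$ is at most the number of surviving initial neurons plus an independent Poisson variable of mean $\beta l_k(1-\e^{-t})$. Under either hypothesis on $\Theta_0^k$, it follows that $\E\lambda^{\Theta^k_t}\le\e^{\beta l_k(\lambda-1)}$ for $\lambda\ge1$. Markov's inequality with $\lambda=1/\beta$ gives $\Prob[\Theta^k_t=l_k]\le\e^{-Jl_k}$. The bound on $\E b_n$ follows.

\medskip
(b) Take $f\equiv\beta$ and divide the unit cube into $P$ equal cubes, with $l_k=l\sim c\log P$ and $\rho_n=Pl$. Start the populations independently in their stationary law. This is the Poisson law of mean $\beta l$ conditioned on $\{0,\dots,l\}$, as in Erlang's loss system. Then $\nu_0^n\to\beta$ in $L^2$ in probability, and the populations remain independent. By Stirling's formula, $p=\Prob[\Theta^k_t=l]=P^{-cJ+o(1)}$. We have $\E b_n=\beta Tp$ and $\operatorname{Var}b_n\le T^2p/P$. If $cJ<1/2$, then $Pp\to\infty$, so $b_n/\E b_n\to1$ in probability, while $\sqrt{\rho_n}\,\E b_n\to\infty$. \qed

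\subsection{Proof of Theorem \ref{t:lang} (Non-existence)}

(a) By stopping, we may assume that $\zeta\le1$ and that $V$ is bounded in $H^{-\alpha}$. This does not change the event $\{\zeta>0\}$. In what follows $t<\zeta$. Put
\[
\mu_t=V_t+F(V_t,t),\qquad u_t(x)=\langle V_t,w(x,\cdot)\rangle+I(t,x).
\]
Quadratic variations are non-decreasing and $t\mapsto\mu_t$ is continuous. So almost surely $\langle\mu_t,\phi^2\rangle\ge0$ for all $t$ and all smooth $\phi$. Every strictly positive smooth function is such a square. Thus $\mu_t$ is a non-negative measure on $\overline D$, and its mass is uniformly bounded. Define
\[
\gamma_t(z)=f'(u_t(z))^2\,\langle\mu_t,w(z,\cdot)^2\rangle .
\]
This function is continuous in $(t,z)$. By our hypotheses $\gamma_0$ does not vanish identically. It therefore suffices to show that $\E\int_0^\zeta\int_D\gamma_t(z)\dd z\dd t=0$.

\medskip
(b) Let $\chi\ge0$ be smooth, supported in the unit ball and of integral one. For $z\in D$ and $h<\operatorname{dist}(z,\partial D)$ put $\phi=h^{-d}\chi((\cdot-z)/h)$ and
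\[
Y_t=\langle\mu_t,\phi\rangle=\langle V_t,\phi\rangle+\int_D\phi(x)f(u_t(x))\dd x\ \ge\ 0 .
\]
By \eqref{mp}, each $u_t(x)$ is a continuous semimartingale. Its drift and its rate of quadratic variation are bounded uniformly in $x$. Apply It\^o's formula to $f(u_t(x))$ and integrate against $\phi$, using the stochastic Fubini theorem. Since $\langle-V+F(V),\phi\rangle=-Y+2(F(V),\phi)$, the drift of $Y$ is bounded in absolute value by $Y_t+C$. Its rate of quadratic variation is
\[
\Lambda_t=\epsilon^2\langle\mu_t,(\phi+\psi_t)^2\rangle,\qquad\psi_t(y)=\int_D\phi(x)f'(u_t(x))w(x,y)\dd x,\qquad|\psi_t|\le C .
\]
Here and below $C$ is independent of $h$ and $z$. Now apply It\^o's formula to $\e^{-\lambda Y_t}$ with $\lambda>0$, and use $\lambda Y\e^{-\lambda Y}\le1$. This gives
\begin{equation}\label{lap}
\E\int_0^\zeta\e^{-\lambda Y_t}\Lambda_t\dd t\le\frac{4+C\lambda}{\lambda^2}.
\end{equation}

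\medskip
(c) Fix the sample point and $t$, and let $h\to0$. Let $\varrho_t$ be the density of the absolutely continuous part of $\mu_t$. For almost every $z$, the differentiation theorem for measures gives $Y_t\to\varrho_t(z)<\infty$ and $\mu_t(B_h(z))\to0$. Also $\langle\mu_t,\psi_t^2\rangle\to\gamma_t(z)$, and
\[
\epsilon^{-2}\Lambda_t\ge\langle\mu_t,\phi^2\rangle-CY_t+\langle\mu_t,\psi_t^2\rangle .
\]
If $\varrho_t(z)>0$, the Cauchy--Schwarz inequality gives $\langle\mu_t,\phi^2\rangle\ge Y_t^2/\mu_t(B_h(z))\to\infty$. If $\varrho_t(z)=0$, then $Y_t\to0$ and $\e^{-\lambda Y_t}\to1$. In both cases
\[
\liminf_{h\to0}\ \e^{-\lambda Y_t}\Lambda_t\ge\epsilon^2\gamma_t(z).
\]
Integrate \eqref{lap} over $\{z:\operatorname{dist}(z,\partial D)>h\}$ and apply Fatou's lemma. We obtain
\[
\epsilon^2\,\E\int_0^\zeta\!\int_D\gamma_t(z)\dd z\dd t\le|D|\,\frac{4+C\lambda}{\lambda^2}.
\]
Letting $\lambda\to\infty$ completes the proof. \qed

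\end{document}
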